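\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Maximal Multi-Stability of Atom-Assisted Optomechanical Cavities with Saturated Multilevel Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many steady states can coexist when a driven single-mode cavity with an oscillating mirror contains an ensemble of identical $n$-level atoms. The system is treated in mean-field theory at arbitrary probe intensity, with control fields and Markovian relaxation. For a drive of fixed frequency, we prove that there are at most $n^{2}-n+3$ steady states, that at most $n(n-1)/2+2$ of them are stable, and that both numbers are reached for every $n$. We also find the exact maxima for each rank of the probe coupling, for a rigid cavity, and for a drive locked to the moving cavity resonance. For the $\Lambda$-type atoms of electromagnetically induced transparency, the maxima are nine steady states and five stable ones with either drive. They replace the five and three found earlier for a weak probe and a locked drive, and they are reached for every ratio of the two atomic decay rates. Stability is established for the full equations of the field, the atoms, and the mirror.
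\end{abstract}

\maketitle

\section{Introduction}

Hybrid systems of light, atoms, and mechanical resonators bring several nonlinearities together in one device~\cite{aspelmeyer}. Two of these are well known to produce bistability on their own: the saturation of intracavity atoms~\cite{lugiato}, and the radiation pressure on a movable mirror~\cite{dorsel}. The number of stable states that they produce together determines how many values such a device can store.

Atoms with more than two levels are especially useful here, because their response can be shaped by control fields, as in electromagnetically induced transparency (EIT)~\cite{fleischhauer}. Bistability and multi-stability of three-level media have been predicted and observed~\cite{walls,joshi,oliveira}. Chang \textit{et al.}~\cite{chang} placed $\Lambda$-type atoms in an optomechanical cavity. Assuming weak atomic excitation and a drive that follows the shifted cavity resonance, they derived a fifth-order equation and reported up to five steady states, three of them stable.

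Later studies have explored other nonlinearities. Five steady states were found with a two-component condensate~\cite{dong}, and in cavity EIT with an optical Stark shift~\cite{tang}. Recently, seven steady states, four of them stable, were obtained by adding a second, quadratically coupled resonator~\cite{wei}. Additional optical modes also increase the count~\cite{zverev,leonhardt}, and algebraic methods bound it for networks of nonlinear oscillators~\cite{breiding}. In the different regime of one strongly coupled $n$-level emitter, Ref.~\cite{nemet} found up to $n$ bright states. We know of no earlier determination of the maximum for a saturated ensemble of $n$-level atoms, even between fixed mirrors.

Here we determine this maximum for one optical mode and one linearly coupled mirror. The results are collected in Eq.~(\ref{K}) and Table~\ref{tab1}. The number of stable states can grow \emph{quadratically} with the number of atomic levels, because every crossing of two dressed levels can add two stable states. The $\Lambda$-type system of Ref.~\cite{chang} supports nine steady states and five stable ones, with no additional component, and no choice of control field or decay rates gives more.

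In Sec.~II, we describe the model. In Sec.~III, we derive the upper bounds and construct atoms that reach them. In Sec.~IV, we treat the EIT system and give an explicit example with nine steady states. Section~V contains our conclusions.

\section{Optomechanical cavity with multilevel atoms}

We consider $N$ identical atoms, coupled homogeneously to one mode of a cavity of length $l$. The $n=n_{0}+n_{1}$ levels of each atom form a lower group of $n_{0}$ levels and an upper group of $n_{1}$ levels, and $Q$ is the projector on the upper group. The cavity field, which acts as the probe, connects the two groups. Classical control fields act within each group. With $\hbar=1$, and in the frame of the control fields, the Hamiltonian is
\begin{align}
H_{\mathrm{tot}}={}&\omega_{0}a^{\dag}a+\frac{p_{M}^{2}}{2M}+\frac{1}{2}M\omega_{M}^{2}x^{2}-\frac{\omega_{0}}{l}\,x\,a^{\dag}a\notag\\
&+\sum_{i=1}^{N}\left[h+g\left(a\,d^{\dag}+a^{\dag}d\right)\right]_{i}.
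\end{align}
Here, $a$ annihilates a cavity photon, and $x$ and $p_{M}$ are the displacement and momentum of the mirror. Each atom is specified by three objects: (i) a time-independent Hamiltonian $h$, which commutes with $Q$ and contains the level energies and control fields; (ii) a lowering operator $d=(1-Q)\,d\,Q$ of rank $m\geq1$; (iii) a Lindblad dissipator $\mathcal{D}$, which commutes with the phase rotations $\rho\mapsto e^{i\varphi Q}\rho\,e^{-i\varphi Q}$. Spontaneous emission with any branching ratios, dephasing, and transit-time relaxation are all of this kind.

The cavity field decays at the rate $\kappa>0$, and the mirror is damped at the rate $\gamma_{M}>0$. We distinguish three cases:
\begin{itemize}
\item[I.] The mirror is rigid, and the drive has the fixed frequency $\omega_{0}-\Delta$.
\item[II.] The mirror moves, and the drive has the fixed frequency $\omega_{0}-\Delta$.
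\item[III.] The mirror moves, and the drive is locked to the cavity. Its instantaneous frequency is $\omega_{0}-\Delta-\omega_{0}\langle x\rangle/l$.
\end{itemize}
Reference~\cite{chang} corresponds to case III with $\Delta=0$. In all cases we write $H_{0}=h-(\omega_{0}-\Delta)Q$.

For a $\Lambda$-type atom with ground, excited, and metastable levels $|b\rangle$, $|a\rangle$, and $|c\rangle$, we have $d=|b\rangle\langle a|$, $Q=|a\rangle\langle a|+|c\rangle\langle c|$, and
\begin{equation}
H_{0}=\Delta_{0}|a\rangle\langle a|+(\Delta_{0}-\Delta_{c})|c\rangle\langle c|+\Omega\left(|a\rangle\langle c|+|c\rangle\langle a|\right).
\label{HLambda}
\end{equation}
Here, $\Omega$ and $\Delta_{c}$ are the Rabi frequency and detuning of the control field, and $\Delta_{0}$ is the probe detuning at $x=0$. Thus $n_{0}=1$, $n_{1}=2$, and $m=1$.

\section{Mean-field equations and multi-stability}

\subsection{Steady-state positions of the mirror: upper bounds}

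As in Ref.~\cite{chang}, we factorize the correlations between the field, the mirror, and the atoms. However, we keep the full single-atom density matrix $\rho$. Let $E=g\langle a\rangle$ in the frame of the drive, and define
\begin{equation}
G^{2}=g^{2}N,\qquad \beta=\frac{\omega_{0}^{2}}{M\omega_{M}^{2}l^{2}g^{2}},\qquad u=\frac{\omega_{0}\langle x\rangle}{\beta l}.
\end{equation}
The equations of motion are
\begin{subequations}
\label{eom}
\begin{align}
\dot{E}&=-\left[\kappa+i(\Delta-\beta_{f}u)\right]E-iG^{2}\tr(d\rho)+\eta,\\
\dot{\rho}&=-i\left[H_{0}+\beta_{a}uQ+Ed^{\dag}+E^{*}d,\,\rho\right]+\mathcal{D}\rho,\label{bloch}\\
\ddot{u}&=-\gamma_{M}\dot{u}-\omega_{M}^{2}\left(u-|E|^{2}\right),
\end{align}
\end{subequations}
where $\eta>0$ is the drive amplitude. The pair $(\beta_{f},\beta_{a})$ equals $(0,0)$, $(\beta,0)$, and $(0,\beta)$ in cases I, II, and III, respectively. In case I, the variable $u$ does not act on the others. A steady state is called \emph{stable} if all eigenvalues of the Jacobian of Eqs.~(\ref{eom}), with $\tr\rho=1$, have negative real parts.

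In a steady state, $u=X\equiv|E|^{2}$, so the mirror position is proportional to $X$. For real $E$, the atoms then see the Hamiltonian
\begin{equation}
H(E)=H_{0}+\beta_{a}E^{2}Q+EV,\qquad V=d+d^{\dag}.
\end{equation}
We assume that the generator $\mathcal{L}=-i[H(E),\cdot\,]+\mathcal{D}$ has a one-dimensional kernel for each $E>0$. That is, an atom in a given probe field has a unique stationary state. Without this assumption, the steady states can form a continuum.

Let us define
\begin{equation}
K=\begin{cases}
r & \text{in case I},\\
r+1 & \text{in case II},\\
2n_{0}n_{1} & \text{in case III},
\end{cases}
\qquad r=m(2n-2m-1).
\label{K}
\end{equation}
Our main result is the following. \textit{Equations~(\ref{eom}) have at most $2K+1$ steady states, and at most $K+1$ stable ones. For every $n_{0}$, $n_{1}$, and $1\leq m\leq\min(n_{0},n_{1})$, and for every $\omega_{M},\gamma_{M}>0$, the other parameters can be chosen so that both numbers are reached together.} The largest value of $r$ is $n(n-1)/2$, at $m=\lfloor n/2\rfloor$. This gives the last column of Table~\ref{tab1}.

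\begin{table}[b]
\caption{Exact maximal numbers of steady states. Where the entry is $2K+1$, the exact maximal number of stable states is $K+1$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccc}
Case & $\Lambda$ atom & $n$ levels, $m=1$ & $n$ levels, any $m$\\
\hline
I & 7 & $4n-5$ & $n^{2}-n+1$\\
II & 9 & $4n-3$ & $n^{2}-n+3$\\
III & 9 & $4\lfloor n^{2}/4\rfloor+1$ & $4\lfloor n^{2}/4\rfloor+1$
\end{tabular}
\end{ruledtabular}
\end{table}

We first prove the upper bounds. A phase of $E$ can be removed by a rotation generated by $Q$. Hence the stationary atomic state satisfies $\tr(d\rho)=E\,s(X)$ for some complex function $s$. The steady states are in one-to-one correspondence with the positive roots of the state equation
\begin{subequations}
\label{state}
\begin{align}
Y(X)&\equiv X|Z(X)|^{2}=\eta^{2},\\
Z(X)&=\kappa+i\left[\Delta-\beta_{f}X+G^{2}s(X)\right],
\end{align}
\end{subequations}
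with $E=\eta/Z(X)$.

Stationary states of Lindblad equations depend rationally on the parameters (see, e.g., Ref.~\cite{nagib}), and we need the degree of $s$. Let $D$ be the determinant of $-\mathcal{L}$ on the real space of traceless Hermitian matrices. On this space, $\mathcal{L}$ has no zero eigenvalue and no eigenvalue with positive real part. Therefore $D>0$ for $E>0$.

We split this space into the matrices that commute with $Q$ and those that connect the two groups. The second subspace has dimension $2n_{0}n_{1}$. The commutator with $V$ interchanges the two subspaces, while all other terms of $\mathcal{L}$ preserve them. Thus
\begin{equation}
\mathcal{L}=\begin{pmatrix}L_{11}&EL_{12}\\ EL_{21}&L_{22}+\beta_{a}XL_{Q}\end{pmatrix}
\sim\begin{pmatrix}L_{11}&L_{12}\\ XL_{21}&L_{22}+\beta_{a}XL_{Q}\end{pmatrix},
\end{equation}
where the matrices $L$ are constant and $\sim$ denotes similarity. So $D$ is a polynomial in $X$. Since $X$ appears in only $2n_{0}n_{1}$ rows, $\deg D\leq2n_{0}n_{1}$.

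In cases I and II, $\mathcal{L}$ is affine in $E$. The degree of $D$ in $E$ is then at most the rank of the map $[V,\cdot\,]$. This rank is $n^{2}$ minus the sum of the squared multiplicities of the eigenvalues of $V$. The matrix $V$ has $2m$ nonzero eigenvalues and $n-2m$ zero eigenvalues, so the rank is at most
\begin{equation}
n^{2}-(n-2m)^{2}-2m=2r.
\end{equation}
Hence $\deg D\leq r$ as a polynomial in $X$.

By Cramer's rule, $D\tr(d\rho)$ is a polynomial in real $E$. It is odd, because conjugation by $e^{i\pi Q}$ reverses the signs of $E$ and $d$. Therefore $s=P(X)/D(X)$ with a polynomial $P$. Moreover, $|E\,s|\leq\|d\|$ for all $E>0$, which forces $\deg P<\deg D$. Equation~(\ref{state}) becomes
\begin{equation}
X\left|\left[\kappa+i(\Delta-\beta_{f}X)\right]D+iG^{2}P\right|^{2}-\eta^{2}D^{2}=0.
\end{equation}
The left side has a positive leading coefficient and degree at most $2K+1$. This proves the first bound.

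For the second bound, we write the Jacobian $J$ in blocks. Index 1 refers to $(\mathrm{Re}\,E,\mathrm{Im}\,E)$, and index 2 to $(u,\dot{u},\rho)$. The block $J_{22}$ is block triangular, with $\det(-J_{22})=\omega_{M}^{2}D>0$. By the implicit function theorem, $J_{\mathrm{red}}=J_{11}-J_{12}J_{22}^{-1}J_{21}$ is the Jacobian of $\dot{E}=-Z(|E|^{2})E+\eta$. With primes denoting $d/dX$, we obtain
\begin{subequations}
\label{red}
\begin{align}
\det J_{\mathrm{red}}&=|Z+XZ'|^{2}-X^{2}|Z'|^{2}=Y',\\
\tr J_{\mathrm{red}}&=-2\kappa+2G^{2}\,\mathrm{Im}(Xs)'.
\end{align}
\end{subequations}
Thus $\det(-J)=\omega_{M}^{2}DY'$. Stability requires $\det(-J)>0$, and so $Y'>0$, as in the familiar slope rule of optical bistability~\cite{lugiato}. Between two roots with $Y'>0$ there is always another root. Hence at most $K+1$ steady states are stable.

\subsection{Steady-state positions of the mirror: a dressed-state criterion}

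A large degree does not ensure that the roots are real and positive, and a positive slope does not exclude self-oscillation. We now derive a criterion that settles both points. We use dissipators of the form
\begin{equation}
\mathcal{D}\rho=\gamma\left[2\tr(\Gamma\rho)\,\rho_{0}-\Gamma\rho-\rho\Gamma\right],
\label{diss}
\end{equation}
where $\rho_{0}$ is a state of the lower group and $\Gamma\geq0$ commutes with $Q$. The jump operators take eigenstates of $\Gamma$ to eigenstates of $\rho_{0}$, so the atoms are never pumped into the upper group. We require that no eigenvector of $H(E)$ with $E>0$ be annihilated by $\Gamma$. This holds for $\Gamma=1$, which describes transit-time relaxation, and for the $\Lambda$-type atom of Sec.~IV.

First, the atoms relax to a unique state. The requirement on $\Gamma$ implies that all eigenvalues of $B=iH(E)+\gamma\Gamma$ have positive real parts. Put $\rho_{t}=e^{-Bt}\rho_{0}e^{-B^{\dag}t}$. If $\mathcal{L}\varrho=i\omega\varrho$ with real $\omega$ and $\varrho\neq0$, then
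\begin{equation}
\varrho=2\gamma\tr(\Gamma\varrho)\int_{0}^{\infty}e^{-i\omega t}\rho_{t}\,dt.
\end{equation}
Multiplying by $\Gamma$ and taking the trace gives $\int_{0}^{\infty}e^{-i\omega t}w(t)\,dt=1$. Here, $w=2\gamma\tr(\Gamma\rho_{t})=-\partial_{t}\tr\rho_{t}$ is a continuous probability density. This forces $\omega=0$, and $\varrho$ is then a multiple of a fixed positive matrix. So the kernel of $\mathcal{L}$ is one-dimensional, and all eigenvalues of $J_{22}$ have negative real parts.

Next, we take the secular limit $\gamma\to0$ of the dressed-atom method~\cite{cohen}. Let $H_{0}$ be nondegenerate. Then $H(E)$ is degenerate at only finitely many $E$, since its discriminant is a nonzero polynomial. At any other $E>0$, let $\lambda_{k}$ and $|k\rangle$ be its eigenvalues and eigenvectors. The stationary equations are
\begin{align}
-i(\lambda_{k}-\lambda_{j})\rho_{kj}+(\mathcal{D}\rho)_{kj}&=0\quad(k\neq j),\notag\\
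\gamma^{-1}(\mathcal{D}\rho)_{kk}&=0,
\end{align}
where one redundant diagonal equation is replaced by $\tr\rho=1$. This linear system is analytic in $(\gamma,E)$. At $\gamma=0$ it is nonsingular, and its solution is diagonal, with populations
\begin{equation}
p_{k}=\frac{q_{k}}{\sum_{j}q_{j}},\qquad q_{k}=\frac{\langle k|\rho_{0}|k\rangle}{\langle k|\Gamma|k\rangle}.
\label{pop}
\end{equation}
For a diagonal state, $\tr(d\rho)$ is real, because $[Q,H]=E(d^{\dag}-d)$. Consequently, as $\gamma\to0$,
\begin{equation}
s\to\frac{f(E)}{2E},\qquad f(E)=\sum_{k}p_{k}v_{k},\qquad v_{k}=\langle k|V|k\rangle.
\label{f}
\end{equation}
The convergence is locally uniform away from the degeneracies, and it includes the derivative.

By Rellich's theorem~\cite{kato}, a Hermitian matrix that is analytic in one real parameter has an analytic orthonormal eigenbasis. Thus $f$ extends analytically to all $E>0$. Also, $|f|\leq\|V\|$. We have $f\to0$ as $E\to0$, because the eigenvectors of $H_{0}$ have definite $Q$. The limit of $Y$ is
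\begin{equation}
Y_{0}=\kappa^{2}E^{2}+\Theta^{2},\quad\Theta(E)=(\Delta-\beta_{f}E^{2})E+\frac{G^{2}}{2}f(E).
\end{equation}

Suppose now that there are amplitudes $0<E_{1}<\tilde{E}_{1}<\dots<E_{K}<\tilde{E}_{K}$ with
\begin{equation}
\max_{j}|\Theta(\tilde{E}_{j})|<\min_{j}|\Theta(E_{j})|.
\label{crit}
\end{equation}
We show that both bounds can then be reached.

We choose $\eta$ strictly between the two sides of Eq.~(\ref{crit}), and $\kappa$ so small that $Y_{0}<\eta^{2}$ at all $\tilde{E}_{j}$. Since $Y_{0}$ tends to zero as $E\to0$ and to infinity as $E\to\infty$, the function $Y_{0}-\eta^{2}$ changes sign at least $2K+1$ times within some compact interval of positive $E$. This interval contains finitely many critical points of $Y_{0}$ and finitely many degeneracies. After a slight change of $\eta$, none of them is a root. We then have $2K+1$ simple roots, $K+1$ of them with positive slope. For small $\gamma>0$, these roots persist as roots of Eq.~(\ref{state}), and $\tr J_{\mathrm{red}}$ is close to $-2\kappa$ at each of them. By Eqs.~(\ref{red}), $J_{\mathrm{red}}$ is stable at the $K+1$ roots with positive slope.

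It remains to pass to the full dynamics, which we do by a standard separation of time scales~\cite{kokotovic}. We multiply $\kappa$, $\Delta$, $\beta_{f}$, $G^{2}$, and $\eta$ by a common factor $\epsilon>0$, keeping $H_{0}$, $\beta_{a}$, and $\mathcal{D}$ fixed. The steady states do not change, while $J_{11}$ and $J_{12}$ are multiplied by $\epsilon$. At the argument $\epsilon z$, the characteristic polynomial of the new Jacobian is
\begin{equation}
\epsilon^{2}\det(\epsilon z-J_{22})\det\left[z-J_{11}-J_{12}(\epsilon z-J_{22})^{-1}J_{21}\right].
\end{equation}
As $\epsilon\to0$, two eigenvalues therefore equal $\epsilon[z_{\pm}+o(1)]$, where $z_{\pm}$ are the eigenvalues of $J_{\mathrm{red}}$. The others tend to those of $J_{22}$. For small $\epsilon$, the $K+1$ states are thus stable solutions of Eqs.~(\ref{eom}).

Finally, Eq.~(\ref{crit}) follows from simple sign conditions on $f$.

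(a) \textit{In cases I and II, it suffices that $f$ take alternating signs at $r$ points $E_{1}<\dots<E_{r}$, with $f(E_{r})<0$.} Indeed, $f$ does not depend on $\Delta$ or $\beta_{f}$ at fixed $H_{0}$. For $\beta_{f}=0$ and small $\Delta>0$, the function $\Theta$ has the same signs as $f$ at these points. It is also positive at some $E_{r+1}>E_{r}$, since $f$ is bounded. This gives $r$ zeros $\tilde{E}_{j}$. A small $\beta_{f}>0$ preserves all these signs and makes $\Theta\to-\infty$, which gives one more zero.

(b) \textit{In case III, it suffices that $f$ take alternating signs at $2n_{0}n_{1}$ points.} With $\Delta=0$, the zeros between these points supply all the $\tilde{E}_{j}$ except the last. As $E\to\infty$, we have $H(E)/(\beta E^{2})\to Q$. The eigenvectors then approach eigenspaces of $Q$, so $f\to0$. Any sufficiently large amplitude serves as $\tilde{E}_{K}$.

\subsection{Steady-state positions of the mirror: reaching the bounds}

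We now construct atoms that satisfy conditions (a) and (b). We take $\Gamma=1$, so that $p_{k}=\langle k|\rho_{0}|k\rangle$.

Let us start with cases I and II. We group the levels into $m$ pairs $|b_{j}\rangle$, $|a_{j}\rangle$ (lower and upper, $1\leq j\leq m$) and $n-2m$ remaining levels $|c_{i}\rangle$ ($m<i\leq n-m$), which may belong to either group. We choose
\begin{subequations}
\begin{align}
d={}&\sum_{j}d_{j}|b_{j}\rangle\langle a_{j}|,\qquad\rho_{0}=\sum_{j}w_{j}|b_{j}\rangle\langle b_{j}|,\\
H_{0}={}&\sum_{j}\left[(e_{j}+d_{j}t_{j})|a_{j}\rangle\langle a_{j}|+(e_{j}-d_{j}t_{j})|b_{j}\rangle\langle b_{j}|\right]\notag\\
&+\sum_{i}e_{i}|c_{i}\rangle\langle c_{i}|+\zeta W.
\end{align}
\end{subequations}
The $d_{j}$ are positive and distinct. The weights and energies are ordered as $w_{1}>\dots>w_{m}>0$ and $e_{1}>\dots>e_{n-m}$. The detunings are $t_{j}=(-1)^{m-j}\tau^{m+1-j}$, with a small $\tau>0$. The control matrix $W$ has zero diagonal. Its off-diagonal elements equal $1$ within the lower group, $2$ within the upper group, and $0$ between the groups.

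At $\zeta=0$, the pairs are independent. Pair $j$ has the dressed energies $e_{j}\pm d_{j}(t_{j}^{2}+E^{2})^{1/2}$, and Eq.~(\ref{f}) gives
\begin{equation}
f_{0}(E)=-\sum_{j=1}^{m}\frac{w_{j}d_{j}t_{j}E}{t_{j}^{2}+E^{2}}.
\end{equation}
At $E=|t_{j}|$, this equals $-\tfrac{1}{2}w_{j}d_{j}\,\mathrm{sgn}(t_{j})+O(\tau)$. So $f_{0}$ alternates in sign at the $m$ points $|t_{1}|<\dots<|t_{m}|=\tau$, and it is negative at the last one. At any fixed $E>0$,
\begin{equation}
f_{0}(E)=-\tau w_{m}d_{m}/E+O(\tau^{2}),
\label{background}
\end{equation}
which is small and negative.

The remaining sign changes come from level crossings, similar to the Hartmann-Hahn resonances of driven spins~\cite{hartmann}. At $\tau=\zeta=0$, the dressed energies are the straight lines $e_{j}\pm d_{j}E$ and $e_{i}$. The lines of two pairs $j<k$ cross twice at positive $E$, namely at $(e_{j}-e_{k})/|d_{j}\pm d_{k}|$. Pair $j$ crosses each level $|c_{i}\rangle$ once, at $(e_{j}-e_{i})/d_{j}$. The total number of crossings is
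\begin{equation}
N_{\times}=m(m-1)+m(n-2m)=m(n-m-1).
\end{equation}
We choose the $d_{j}$ and the energies generically, so that all crossings occur at different amplitudes. They are transversal, so they persist for small $\tau$.

Consider a crossing of the dressed states $|\alpha\rangle$ and $|\alpha'\rangle$, at its exact position for the given $\tau$. The diagonal elements of $W$ in these states vanish. At $\tau=0$, the paired states are $(|b_{j}\rangle\pm|a_{j}\rangle)/\sqrt{2}$, so $|W_{\alpha\alpha'}|$ is one of $1/2$, $3/2$, $1/\sqrt{2}$, and $\sqrt{2}$. It therefore stays nonzero for small $\tau$. A small $\zeta$ lifts the degeneracy, and the two eigenvectors tend to $(|\alpha\rangle\pm|\alpha'\rangle)/\sqrt{2}$ as $\zeta\to0$. Neither $\rho_{0}$ nor $V$ connects $|\alpha\rangle$ with $|\alpha'\rangle$. The contribution of these two states to $f$ thus changes from $p_{\alpha}v_{\alpha}+p_{\alpha'}v_{\alpha'}$ to $(p_{\alpha}+p_{\alpha'})(v_{\alpha}+v_{\alpha'})/2$. Hence, at the crossing,
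\begin{equation}
\lim_{\zeta\to0}f=f_{0}-\tfrac{1}{2}(p_{\alpha}-p_{\alpha'})(v_{\alpha}-v_{\alpha'}).
\label{peak}
\end{equation}

Let $e_{\alpha}$ and $e_{\alpha'}$ be the intercepts of the two lines. At $\tau=0$, their slopes are $v_{\alpha}$ and $v_{\alpha'}$, so $v_{\alpha}-v_{\alpha'}=-(e_{\alpha}-e_{\alpha'})/E$ at the crossing. The populations are $w_{j}/2$ for pair $j$ and zero for $|c_{i}\rangle$, and they are ordered in the same way as the intercepts. As $\tau\to0$, the right side of Eq.~(\ref{peak}) therefore tends to
\begin{equation}
\frac{(p_{\alpha}-p_{\alpha'})(e_{\alpha}-e_{\alpha'})}{2E}>0.
\end{equation}

We now select the $m$ points $|t_{j}|$, the $N_{\times}$ crossings, and one fixed point after each crossing and before the next. We first fix a small $\tau$, and then a small $\zeta$. The matrix $H_{0}$ is then nondegenerate. At the selected points other than the crossings, the spectrum at $\zeta=0$ is nondegenerate, so $f$ has the sign of $f_{0}$. Thus $f$ is positive at each crossing and, by Eq.~(\ref{background}), negative at the following point. It alternates in sign at
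\begin{equation}
m+2N_{\times}=m(2n-2m-1)=r
\end{equation}
points, and it is negative at the last. This is condition (a).

We turn to case III, where no special level structure is needed. Let $H_{0}$ be nondegenerate, with lower eigenstates $|i\rangle$ and upper eigenstates $|j'\rangle$ of energies $e_{i}$ and $e_{j}'$. We assume that the $n_{0}n_{1}$ numbers $y_{ij}=e_{i}-e_{j}'$ are positive and distinct. We also assume that all $d_{ij}=\langle i|d|j'\rangle$ are nonzero, which is possible for every rank $m$, and that all $w_{i}=\langle i|\rho_{0}|i\rangle$ are positive.

Fix $y=\beta E^{2}>0$, different from all $y_{ij}$, and let $\beta\to\infty$, so that $E\to0$. The populations tend to $w_{i}$ in the lower group and to zero in the upper group. First-order perturbation theory for the eigenvectors of $H_{0}+yQ+EV$ gives
\begin{equation}
\frac{f}{2E}\to\sum_{i,j}\frac{w_{i}|d_{ij}|^{2}}{y_{ij}-y}.
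\label{poles}
\end{equation}
The right side is positive just below each pole and negative just above it. Choosing one such $y$ on each side of each pole, and then a large $\beta$, we obtain alternating signs at $2n_{0}n_{1}$ points. This is condition (b), and the proof of the main result is complete.

\section{Multi-stability of electromagnetically induced transparency}

We now consider the $\Lambda$-type atom of Eq.~(\ref{HLambda}), for which $r=3$ and $2n_{0}n_{1}=4$. For any dissipator allowed in Sec.~III~A, there are at most nine steady states and five stable ones in cases II and III. With a rigid mirror, the bounds are seven and four.

These bounds are also reached with the decay channels of Ref.~\cite{chang}, namely $|a\rangle\to|b\rangle$ and $|c\rangle\to|b\rangle$. They are described by Eq.~(\ref{diss}) with
\begin{equation}
\rho_{0}=|b\rangle\langle b|,\qquad\gamma\Gamma=\gamma_{1}|a\rangle\langle a|+\gamma_{2}|c\rangle\langle c|.
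\end{equation}
The kernel of $\Gamma$ is spanned by $|b\rangle$, which is not an eigenvector of $H(E)$ for $E>0$. So Sec.~III~B applies, and $\gamma\to0$ means that both rates become small at a fixed ratio. This ratio $\gamma_{2}/\gamma_{1}>0$ is arbitrary. Below we omit a common positive factor in the $q_{k}$.

For cases I and II, we choose $\Delta_{0}>0$ and $\delta\equiv\Delta_{0}-\Delta_{c}<0$ with
\begin{equation}
\gamma_{2}|\delta|>\gamma_{1}\Delta_{0}.
\label{cond}
\end{equation}
At $\Omega=0$, the dressed states are $|c\rangle$, $|-\rangle=\cos\theta|b\rangle-\sin\theta|a\rangle$, and $|+\rangle=\sin\theta|b\rangle+\cos\theta|a\rangle$. Here, $\tan2\theta=2E/\Delta_{0}$ and $0<\theta<\pi/4$. They have $v_{\pm}=\pm\sin2\theta$, $q_{+}=\tan^{2}\theta/\gamma_{1}$, $q_{-}=\cot^{2}\theta/\gamma_{1}$, and $q_{c}=0$. Since $q_{-}>q_{+}$, the limit of $f$ as $\Omega\to0$ is negative wherever the spectrum is nondegenerate.

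The states $|-\rangle$ and $|c\rangle$ cross at $E_{*}^{2}=|\delta|(\Delta_{0}+|\delta|)$, where $\sin^{2}\theta=|\delta|/(\Delta_{0}+2|\delta|)$. At this amplitude, two of the eigenvectors tend to $(|-\rangle\pm|c\rangle)/\sqrt{2}$ as $\Omega\to0$. Equation~(\ref{pop}) then gives
\begin{equation}
\sum_{k}q_{k}v_{k}\to\sin2\theta\left[\frac{\tan^{2}\theta}{\gamma_{1}}-\frac{\cos^{2}\theta}{\gamma_{1}\sin^{2}\theta+\gamma_{2}}\right].
\end{equation}
The bracket has the sign of
\begin{equation}
\gamma_{2}\sin^{2}\theta-\gamma_{1}\cos2\theta=\frac{\gamma_{2}|\delta|-\gamma_{1}\Delta_{0}}{\Delta_{0}+2|\delta|},
\end{equation}
which is positive by Eq.~(\ref{cond}). For small $\Omega\neq0$, the signs of $f$ at $E_{*}/2$, $E_{*}$, and $2E_{*}$ are thus $-,+,-$. This is condition (a).

For case III, we take any $\Omega\neq0$ and any $\Delta_{c}$, and we choose $\Delta_{0}<0$ with $\Delta_{0}(\Delta_{0}-\Delta_{c})>\Omega^{2}$. The two upper eigenvalues of $H_{0}$ are then negative and distinct, and both eigenvectors overlap with $|a\rangle$. In the limit leading to Eq.~(\ref{poles}), $q_{k}$ diverges for the state that tends to $|b\rangle$ and tends to zero for the other two. So Eq.~(\ref{poles}) holds with $w_{1}=1$, and condition (b) follows. \textit{For every ratio $\gamma_{2}/\gamma_{1}>0$, the $\Lambda$-type system therefore supports nine steady states, five of them stable, with either drive.}

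The susceptibility of the medium in each steady state is $\chi=-(\mu^{2}N/\epsilon_{0}\mathcal{V})\,s(X)$, where $\mu$ is the dipole moment and $\mathcal{V}$ is the cavity volume. Closed-form stationary states of driven three-level atoms have long been known~\cite{brewer}. We give the one for the present decay channels at $\Delta_{c}=0$. With real $E$, $\Delta_{p}=\Delta_{0}+\beta_{a}X$, and $\sigma=\gamma_{1}+\gamma_{2}$, Eq.~(\ref{bloch}) yields
\begin{subequations}
\label{blochLambda}
\begin{align}
(\gamma_{1}+i\Delta_{p})\rho_{ab}&=-iE(\rho_{bb}-\rho_{aa})-i\Omega\rho_{cb},\\
(\gamma_{2}+i\Delta_{p})\rho_{cb}&=-i\Omega\rho_{ab}+iE\rho_{ca},\\
\sigma\rho_{ca}&=-i\Omega(\rho_{aa}-\rho_{cc})+iE\rho_{cb},\\
\gamma_{2}\rho_{cc}&=-\Omega\,\mathrm{Im}\,\rho_{ca},\\
\gamma_{1}\rho_{aa}+\gamma_{2}\rho_{cc}&=-E\,\mathrm{Im}\,\rho_{ab}.
\end{align}
\end{subequations}
Let $R_{0}=\gamma_{2}+\Omega^{2}/\gamma_{1}$, $R=R_{0}+X/\sigma$, and $S=R_{0}\Delta_{p}^{2}+\gamma_{2}R^{2}$. Direct substitution shows that the solution is
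\begin{subequations}
\label{exact}
\begin{align}
\rho_{ab}=Es&=E\left[\Delta_{p}(\sigma\Omega^{2}R_{0}/\gamma_{1}-S)-i\gamma_{1}S\right]/D_{\Lambda},\\
\rho_{cb}&=E\Omega\left[S-\sigma R_{0}(R-i\Delta_{p})\right]/D_{\Lambda},\\
\rho_{ca}&=-X\Omega\left(R_{0}\Delta_{p}+i\gamma_{2}R\right)/D_{\Lambda},\\
\rho_{aa}&=X\left(S-\gamma_{2}\Omega^{2}R/\gamma_{1}\right)/D_{\Lambda},\\
\rho_{cc}&=X\Omega^{2}R/D_{\Lambda},
\end{align}
\end{subequations}
where
\begin{align}
D_{\Lambda}={}&(\gamma_{1}^{2}+\Delta_{p}^{2}-\Omega^{2}+2X)S+\sigma\Omega^{2}R_{0}(R-\Delta_{p}^{2}/\gamma_{1})\notag\\
&+X\Omega^{2}R\,(1-2\gamma_{2}/\gamma_{1}).
\end{align}

Setting $X=0$ at fixed $\Delta_{p}$ recovers the weak-probe response used in Ref.~\cite{chang},
\begin{equation}
s=\frac{-i(\gamma_{2}+i\Delta_{p})}{(\gamma_{1}+i\Delta_{p})(\gamma_{2}+i\Delta_{p})+\Omega^{2}}.
\end{equation}
In this approximation, Eq.~(\ref{state}) is of fifth order in case III and only of third order in case II. Saturation thus raises the maximal number of steady states from five to nine for a locked drive, and from three to nine for a fixed one.

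Nine steady states already occur for the atomic parameters of Ref.~\cite{chang}. In units of $\gamma_{1}$, these are $\gamma_{2}=10^{-4}$, $\Omega=2$, $\Delta_{c}=0$, and $G=10^{2}$. We take case III with $\Delta=0$, $\Delta_{0}=-400$, and $\beta=100$, so that $X=4+\Delta_{p}/100$. Table~\ref{tab2} lists $|\rho_{ab}|$ at eight points. Besides the transparency window at $\Delta_{p}=0$, the saturated response has two further minima, near the Autler-Townes resonances.

\begin{table}[t]
\caption{Values of $|\rho_{ab}|$ from Eq.~(\ref{exact}) along $X=4+\Delta_{p}/100$, rounded to three decimals.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{ccc|ccc}
$\Delta_{p}$ & $X$ & $|\rho_{ab}|$ & $\Delta_{p}$ & $X$ & $|\rho_{ab}|$\\
\hline
$-4$ & 3.960 & 0.301 & 1.2 & 4.012 & 0.100\\
$-1.8$ & 3.982 & 0.091 & 1.8 & 4.018 & 0.090\\
$-1.2$ & 3.988 & 0.101 & 4 & 4.040 & 0.301\\
0 & 4.000 & 0.000 & 100 & 5.000 & 0.022
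\end{tabular}
\end{ruledtabular}
\end{table}

At these points, $\sqrt{Y}/G^{2}$ differs from $|\rho_{ab}|$ by at most $\sqrt{5}\,\kappa/G^{2}$. This is below $0.0023$ whenever $\kappa\leq10^{-3}G^{2}$, a range that includes the cavity decay rate used in Ref.~\cite{chang}. For $\eta=0.095\,G^{2}$, the difference $Y-\eta^{2}$ therefore alternates in sign along the table, starting positive and ending negative. It is also negative as $X\to0$ and positive as $X\to\infty$. Hence there are exactly nine steady states. As in Ref.~\cite{chang}, the last root lies at a very large displacement. This example fixes only the number of steady states, and we make no claim about their stability.

\section{Conclusion and Remarks}

We have determined the maximal numbers of steady states and of stable states for a single-mode optomechanical cavity filled with identical multilevel atoms. For a drive of fixed frequency they are $n^{2}-n+3$ and $n(n-1)/2+2$. A rigid cavity has a maximum of exactly one stable state fewer, which also settles the corresponding question for ordinary single-mode optical multi-stability. For the EIT system, the maxima are nine and five with either drive. All the states constructed here have nonsingular Jacobians. They therefore survive small changes of the parameters, including weak additional decay channels, and the stable ones remain stable.

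The upper bounds $n^{2}-n+1$ and $n^{2}-n+3$ extend to ladders in which the probe drives successive transitions. In that case $Q$ has integer eigenvalues and $[Q,d]=-d$. Conjugation by $e^{i\pi Q}$ still makes $D$ even in $E$, and the rank of $[V,\cdot\,]$ never exceeds $n(n-1)$.

Our results concern mean-field steady states. They do not address limit cycles or the switching between states caused by quantum fluctuations. The constructions that reach the bounds use well-resolved dressed levels and a slowly responding cavity field. How large the cooperativity must be to reach the maximum remains an open question.

\end{document}
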